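\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Ev}{\operatorname{Ev}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tr}{\mathrm{T}}

\begin{document}

\title{The Least Number Of Resistors In Transformerless Network Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for every rational positive-real function, the least number of resistors in a network of resistors, inductors and capacitors having that function as its impedance. Darlington's theorem says that one resistor is enough when transformers are allowed, whereas the transformerless procedure of Bott and Duffin may use exponentially many. We prove that two resistors always suffice without transformers. Moreover, one resistor suffices if and only if the function satisfies a single inequality, which involves only its behaviour at zero and at infinity. In mechanical terms, every rational passive admittance can be built from springs, inerters and at most two dampers, with no levers.
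\end{abstract}

\section{Introduction}

A passive network stores energy in some of its elements and dissipates it in the others. A frequency response of degree $n$ calls for at least $n$ elements of the first kind. It is much less clear how many of the second kind it calls for. This leads to the minimum resistor problem: realize a given impedance with as few resistors as possible.

The classical answer is due to Darlington \cite{Dar}. Brune \cite{Brune} had identified the passive impedances with the positive-real functions, and Darlington realized each of them by a lossless two-port terminated in one resistor. Both constructions use transformers or coupled coils. Bott and Duffin \cite{BD} showed that resistors, inductors and capacitors are enough. However, each cycle of their procedure, and of its later simplifications, replaces one function by two of slightly lower degree (see \cite{H17}). The resulting bound on the number of resistors is exponential in the degree.

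The inerter \cite{Smith} has renewed interest in transformerless networks. Under the force-current analogy, resistors, inductors and capacitors become dampers, springs and inerters, and a transformer becomes a lever. Sharp results have been obtained when the degree or the number of storage elements is restricted. Chen and Smith \cite{CS} characterized the admittances realizable with one damper, one inerter and any number of springs. Hughes showed that a biquadratic minimum function needs two resistors in any network \cite{H17}, and that four resistors suffice for series-parallel networks with three storage elements \cite{H18}. Transformerless networks with one resistor were studied earlier by Sabino \cite{Sab}, who gave necessary conditions, and by Fialkow \cite{Fia}.\footnote{We have not had access to the full texts of \cite{Sab} and \cite{Fia}. No novelty is claimed for the necessity of our criterion, which follows from the classical no-amplification property.} We know of no earlier necessary and sufficient criterion covering all positive-real functions, and of no earlier bound on the number of resistors that is independent of the degree.

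This paper solves the minimum resistor problem in every degree. The minimum is always $0$, $1$ or $2$, and for a lossy impedance it can be read off from the constant terms of the impedance and of the admittance at $0$ and $\infty$.

One step, Lemma \ref{chain}, adapts a recursion from the work of Liu, Xie and Li \cite{LXL} on assigning the eigenvalues of an undamped mass-spring-inerter chain. A link of such a chain contributes an off-diagonal entry $-(k_j-\lambda b_j)$ to a tridiagonal pencil, so it stops transmitting at $\lambda=k_j/b_j$. Their idea is to prescribe these ratios first and then to recover the chain one link at a time, by a backward recursion that preserves interlacing. A link tuned to an eigenvalue produces a common factor, which is divided out. (In filter theory, ladders with tuned arms were studied by Fujisawa \cite{Fuj}.) Here the links are tuned to transmission zeros. We lengthen Darlington's two-port by an all-pass factor, split it exactly into a parallel connection of tuned chains, and show that the transformer in each chain can be scaled away. Splitting a two-port into parallel parts is in the tradition of Fialkow and Gerst \cite{FG}, and splitting the even part of an immittance is due to Miyata \cite{Miy}.

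Section \ref{MR} contains the main theorem. Sections \ref{nec} and \ref{suf} prove its two directions, and Section \ref{con} lists some remaining questions. The appendices hold the proofs of one example and three lemmas.

\section{Main Result}\label{MR}

A \emph{network} is a finite graph whose edges are resistors, inductors and capacitors with positive values. There are no transformers and no mutual inductances. A real rational function $Z\not\equiv0$ is \emph{positive-real} (PR) if it is analytic with nonnegative real part in $\operatorname{Re}s>0$. Then $1/Z$ is PR as well. Write
$$f_*(s)=f(-s),\qquad \Ev f=(f+f_*)/2 .$$
A PR function is \emph{lossy} if its even part is not identically zero. The other PR functions, together with $0$, are the \emph{reactance functions}. By Foster's theorem \cite{Fos}, they are exactly the functions realizable with no resistor.

\medskip
\textbf{Problem 1.} Given a lossy PR function $Z$, what is the least number of resistors in a network whose impedance is $Z$?
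\medskip

The even part of a PR function is bounded and nonnegative on the imaginary axis, where it coincides with the real part. For $e\in\{0,\infty\}$, the number $\Ev Z(e)$ is the constant term of the Laurent expansion of $Z$ at $e$. Put
$$\sigma(Z)=\max\{\Ev Z(0),\ \Ev Z(\infty)\}.$$

\begin{theorem}\label{main}
Let $Z$ be a lossy PR function. Then $Z$ is the impedance of a network with exactly one resistor \textbf{if and only if}
\begin{equation}\label{crit}
\sigma(Z)\,\sigma(1/Z)\le1 .
\end{equation}
If \eqref{crit} fails, then $Z$ is the impedance of a network with exactly two resistors.
\end{theorem}

\begin{remark}
If $Z(0)$ and $Z(\infty)$ are finite and nonzero, then \eqref{crit} says that $Z(0)=Z(\infty)$. Neither the degree of $Z$ nor the zeros of $\operatorname{Re}Z(i\omega)$ for $0<\omega<\infty$ play any role. The saving in resistors is paid for in inductors and capacitors, and Example \ref{ex} shows that this cost cannot be bounded in terms of the degree.
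\end{remark}

\begin{example}\label{ex}
For $0<\varepsilon<1$, let
$$Z_\varepsilon(s)=3+\frac{\varepsilon}{s+\varepsilon}+\frac1{1+\varepsilon s}.$$
This function is realized by three resistors and two capacitors. By Theorem \ref{main}, the least possible number of resistors is two. However, the least number of elements in a two-resistor realization tends to infinity as $\varepsilon\to0$. This is proved in Appendix \ref{appa}.
\end{example}

\section{Proof of the necessity of Theorem \ref{main}}\label{nec}

This direction is short. Suppose a connected network has impedance $Z$ and a single resistor, of resistance $R$. Let $h(s)$ be the ratio of the resistor current to the port current, and $k(s)$ the ratio of the resistor voltage to the port voltage. Both are rational functions.

For real $s>0$, every element acts as a positive resistance. By the maximum principle, all node potentials lie between those of the two terminals, so $|k(s)|\le1$. Currents run from higher to lower potential, so the flow has no cycles and decomposes into paths joining the terminals. Hence $|h(s)|\le1$. By rationality, $|h(e)|\le1$ and $|k(e)|\le1$ for $e\in\{0,\infty\}$.

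For all but finitely many real $\omega$, the balance of power at $s=i\omega$ reads
$$\Ev Z(i\omega)=R\,|h(i\omega)|^2,\qquad \Ev(1/Z)(i\omega)=|k(i\omega)|^2/R .$$
Letting $\omega\to0$ and $\omega\to\infty$ gives $\sigma(Z)\le R$ and $\sigma(1/Z)\le1/R$, and \eqref{crit} follows. \qed

\section{Proof of the sufficiency of Theorem \ref{main}}\label{suf}

We shall derive the sufficiency, and the two-resistor statement, from a proposition on lossless two-ports. We first set up its terms.

\begin{definition}
A symmetric rational $2\times2$ matrix $\bY(s)$ is \emph{realizable} if there is a network of inductors and capacitors with four distinct terminals $1,1',2,2'$ and the following property. For $s>0$, holding the terminals at the potentials $\frac12(V_1,-V_1,V_2,-V_2)$ makes the currents $(I_1,-I_1,I_2,-I_2)$ enter them, where $(I_1,I_2)^\tr=\bY(s)(V_1,V_2)^\tr$.
\end{definition}

Sums of realizable matrices are realizable, by joining like terminals. Realizability is preserved by $s\mapsto1/s$ (exchange inductors and capacitors) and by changing the sign of the off-diagonal entries (exchange $2$ and $2'$). If $F_1,F_2$ are reactance functions, then $\diag(F_1,F_2)$ is realizable. If moreover $\bY$ is realizable and invertible, then $(\bY^{-1}+\diag(F_1,F_2))^{-1}$ is realizable: insert the impedance $F_j/2$ in both leads of port $j$.

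A \emph{pair} $(Y_1,Y_2)$ consists of two lossy PR functions. We write $Z_j=1/Y_j$ and $G_j=\Ev Y_j$. A \emph{factor} of the pair is a real rational function $T$ with $TT_*=G_1G_2$. Factors exist by spectral factorization. When $U=T/T_*\not\equiv1$, define
\begin{equation}\label{Ydef}
\bY[Y_1,Y_2;T]=\frac1{1-U}\begin{pmatrix}Y_1+UY_{1*}&2T\\2T&Y_2+UY_{2*}\end{pmatrix}
=\begin{pmatrix}Y_1&0\\0&Y_2\end{pmatrix}+\frac2{1-U}\begin{pmatrix}G_1U&T\\T&G_2U\end{pmatrix}.
\end{equation}
Since $U_*=1/U$, this matrix is odd in $s$. For constant $Y_2$ it is Darlington's two-port. A real rational function $u$ is \emph{inner} if $uu_*=1$ and $u$ has no poles in $\operatorname{Re}s\ge0$. An example is $\beta(s)=(1-s)/(1+s)$.

\begin{definition}\label{linkdef}
A pair is \emph{linkable} if it has a factor $T_0$ such that, for every inner $u$, the matrix $\bY[Y_1,Y_2;T_0u\beta^M]$ is realizable for all sufficiently large integers $M$.
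\end{definition}

\begin{proposition}\label{prop}
A pair is linkable if, at each $e\in\{0,\infty\}$, it satisfies one of the following conditions:\\
(E1) $G_1(e)=G_2(e)>0$;\\
(E2) for some $j\in\{1,2\}$, $Y_j$ has a pole at $e$, and $G_j\le G_{3-j}$ on the imaginary axis near $e$.
\end{proposition}

The construction works in the variable
$$x=\frac{s^2}{s^2-1},$$
in which the even rational functions of $s$ are rational. The point $s=i\tan\phi$ corresponds to $x=\sin^2\phi\in[0,1]$, and the zero of $\beta$ corresponds to $x=\infty$. Note that
\begin{equation}\label{mode}
\frac{s}{1-s^2}\cdot\frac1{y-x}=\frac1{(1-y)s+y/s},\qquad 0\le y\le1 .
\end{equation}
Let $\tau$ be a positive function on a finite set of \emph{nodes} in $[0,1]$. If $A$ is a set of nodes and $g(x)=\sum_{y\in A}\rho_y/(y-x)$ with real $\rho_y\neq0$, put
$$\bH[g](x)=\sum_{y\in A}\frac1{y-x}\begin{pmatrix}|\rho_y|\,\tau(y)&\rho_y\\ \rho_y&|\rho_y|/\tau(y)\end{pmatrix}.$$
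We call $g=\sum_jg_j$ a \emph{splitting} if the $g_j$ have the same form and no two of them have residues of opposite signs at any node. In that case $\bH[g]=\sum_j\bH[g_j]$.

We want to realize $\bH[g]$ by a chain with one link tuned to each zero of $g$. The backward recursion requires these zeros to be real and to lie outside the interval spanned by the poles. A real zero in the wrong place can be moved onto the neighbouring poles, where it becomes a common factor.

\begin{example}
Since $x-\frac38=\frac12(x-\frac14)+\frac12(x-\frac12)$, we have
$$\frac{x-\frac38}{(\frac14-x)(\frac12-x)(\frac34-x)}=-\frac{1}{2(\frac12-x)(\frac34-x)}-\frac1{2(\frac14-x)(\frac34-x)} .$$
The two residues at the shared pole $\frac34$ have the same sign, so this is a splitting. The zero has been removed at the cost of one pole in each term.
\end{example}

Proposition \ref{prop} will be proved in three steps.\\
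\textit{Step 1}: Write \eqref{Ydef} as a diagonal reactance matrix plus $\frac{s}{1-s^2}\bH[g]$, where $g$ has about $M$ poles but a bounded number of finite zeros.\\
\textit{Step 2}: Split $g$ into pieces, each having a short cluster of poles and only real zeros, which stay away from the cluster.\\
\textit{Step 3}: Realize the pieces.

We need three lemmas, whose proofs are given in Appendix \ref{appb}. A real symmetric matrix is \emph{dominant} if each diagonal entry is at least the sum of the absolute values of the other entries in its row. Let $\bE=(e_1,e_n)$ be the $n\times2$ matrix formed by the first and last unit vectors, where $n\ge2$.

\begin{lemma}\label{mesh}
If $\bL$ and $\bS$ are dominant tridiagonal matrices and $s\bL+\bS/s$ is invertible for $s>0$, then $\bE^\tr(s\bL+\bS/s)^{-1}\bE$ is realizable.
\end{lemma}

The next two lemmas concern a function
\begin{equation}\label{piece}
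g(x)=c\,\frac{l_1(x)\cdots l_{n-1}(x)}{\prod_{y\in A}(y-x)},\qquad |A|=n\ge2,\quad a=\min A,\quad b=\max A .
\end{equation}
Here $c\ne0$, and for some $\eta\in(0,\frac12]$ each $l_j$ is either $1$ or $x-z_j$, where $z_j\in[-1,2]$ is at distance at least $\eta$ from $[a,b]$. The first of them is our form of the tuned-link recursion of \cite{LXL}.

\begin{lemma}\label{chain}
There is a real symmetric tridiagonal pencil $\bP(x)=\bK-x\bB$ of order $n$ such that $\bB$ is positive definite, the eigenvalues are the points of $A$, the entry $P_{j,j+1}$ is a nonzero constant multiple of $l_j$, and $\bE^\tr\bP^{-1}\bE=\bH[g]$.
\end{lemma}

\begin{lemma}\label{scale}
Let $\mu\in[0,a]$ satisfy $b-\mu\le\frac\eta4(1-b)$ and, unless $\mu=0$, also $b-\mu\le\frac\eta4a$. Then $\frac s{1-s^2}\bH[g]$ is realizable in each of the following cases:\\
(i) $a=0$ and $\tau(0)=1$;\\
(ii) $\mu<a$, and for some $y\in A$,
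\begin{equation}\label{lag}
\prod_{j=1}^{n-1}\left|\frac{l_j(y)}{l_j(\mu)}\right|\ \prod_{y'\in A\setminus\{y\}}\frac{y'-\mu}{|y'-y|}\ \ge\ \max\Big\{\tau(y),\frac1{\tau(y)}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop}]
Multiplying a factor by an inner function $v$ multiplies $U$ by $v^2$. So we can choose a factor $T_0$ such that $T_0$, $U_0=T_0/T_{0*}$, $G_1U_0$ and $G_2U_0$ have no poles in $\operatorname{Re}s>0$. All four are bounded on the imaginary axis, and $U_0$ is inner. Fix an inner $u$, and put $T=T_0u\beta^M$, so that $U=U_0u^2\beta^{2M}$. Throughout, $M$ is large and all constants are independent of $M$.

\medskip
\textit{Step 1.} We have $\beta(i\tan\phi)=e^{-2i\phi}$, and the argument of an inner function is smooth and nonincreasing in $\phi\in[0,\pi/2]$. Thus $U(i\tan\phi)=e^{-i\Theta(\phi)}$ with $4M\le\Theta'\le8M$. The equation $U=1$ therefore has at least $M$ solutions $\phi_1<\phi_2<\cdots$ in $[0,\pi/2]$, all simple, and
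\begin{equation}\label{space}
\frac{\pi}{4M}\le\phi_{k+1}-\phi_k\le\frac\pi{2M}.
\end{equation}
Put $s_k=i\tan\phi_k$ and $x_k=\sin^2\phi_k$. At $s_k$ we have $T=T_*=\overline T$, so $T$ is real there and $T^2=G_1G_2$.

The matrix \eqref{Ydef} has no poles in $\operatorname{Re}s>0$, because $|U|<1$ there. Being odd, it is the sum of its principal parts on the extended imaginary axis. Let $F_j$ be the reactance function that collects the poles of $Y_j$ on this axis. Computing the remaining principal parts with \eqref{mode} gives
\begin{equation}\label{expand}
\bY[Y_1,Y_2;T]=\diag(F_1,F_2)+\frac s{1-s^2}\sum_k\frac{c_k}{x_k-x}\begin{pmatrix}G_1&T\\T&G_2\end{pmatrix}(s_k).
\end{equation}
Here $c_k=4/\Theta'(\phi_k)$, or half of this if $\phi_k\in\{0,\pi/2\}$. In particular $0<c_k\le1/M$.

The terms with $T(s_k)=0$ are diagonal reactance matrices, hence realizable. Their number is bounded, since they occur only at zeros of $G_1G_2$. Take the other $x_k$ as the nodes, and let $\tau=\sqrt{G_1/G_2}$. The sum over the nodes in \eqref{expand} is then $\bH[g]$, where
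\begin{equation}\label{g}
g(x)=\frac{1-s^2}{s}\cdot\frac{2T_0u\beta^M}{1-U}=\frac{r(x)}{\prod_{y\text{ a node}}(y-x)}
\end{equation}
and $r$ is a real polynomial that vanishes at no node.

Every $x\in\mathbb C$ comes from a point $s\ne1$ with $\operatorname{Re}s\ge0$ or $s=\infty$. At such a point none of $(1-s^2)/s$, $\beta$ and $1/(1-U)$ vanishes. So a zero of $r$ comes from a zero of $T_0u$ of at least the same multiplicity. Consequently, up to a constant multiple, $r$ belongs to a finite list of polynomials that does not depend on $M$.

\medskip
\textit{Step 2.} We split $g$ three times. Each time the numerator is written as a sum of polynomials, no two of which have opposite signs at any pole. This gives a splitting as long as the resulting fractions vanish at infinity.

(a) \emph{Making the zeros real.} Write $r=r_1r_2$, where all zeros of $r_1$ lie in $[0,1]$ and $r_2>0$ on $[0,1]$. Since the list is finite, there is a constant $\eta\in(0,\frac12]$ such that $r_2>0$ on $[-\eta,1+\eta]$. Bernstein's theorem \cite{Ber} states that a polynomial which is positive on an interval $[\alpha_1,\alpha_2]$ is a linear combination, with nonnegative coefficients, of products $(x-\alpha_1)^j(\alpha_2-x)^k$. Applying it to $r_2$ splits $g$ into terms whose numerators have degree at most a constant $m$. The zeros of these numerators lie in $[-\eta,1+\eta]$ and are not nodes.

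(b) \emph{Clustering the poles.} Let $\nu$ be the degree of $G_1/G_2$ as a rational function of $x$, and set
$$p=m+2\nu+2 .$$
If a term has more than $p$ poles, the least being $a$ and the greatest $b$, multiply it by
$$1=\frac{b-x}{b-a}+\frac{x-a}{b-a}.$$
(This is the identity behind the recurrence for B-splines \cite{dB}.) The term splits into two terms with the same zeros, each of which has lost one extreme pole. Repeat until the poles of every term are $p$ consecutive nodes.

(c) \emph{Cancelling nearby zeros.} Fix such a term, and let $J$ be the interval spanned by its poles. We remove, one at a time, its zeros $z$ with $\operatorname{dist}(z,J)<\eta$. If $z$ lies between two adjacent poles $y<y'$ of the current term, use
$$x-z=\frac{y'-z}{y'-y}\,(x-y)+\frac{z-y}{y'-y}\,(x-y').$$
Otherwise let $y$ be the pole nearest to $z$, and use $x-z=(x-y)+(y-z)$. Either way we get a splitting in which each term has lost the zero $z$ and at most one pole.

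Call the final terms \emph{pieces}. A piece has fewer zeros than poles, so it has the form \eqref{piece}, with at most $m$ nonconstant $l_j$. Its pole set $A$ lies within $p$ consecutive nodes, and $2\nu+2\le n\le p$. Since only boundedly many $x_k$ fail to be nodes, \eqref{space} gives $b-a=O(1/M)$ uniformly over the pieces.

\medskip
\textit{Step 3.} Let $\delta\in(0,\eta/8]$ be a small constant, to be restricted below. A piece is \emph{low} if $A\subset[0,\delta]$, \emph{high} if $A\subset[1-\delta,1]$, and \emph{central} otherwise.

\emph{Low pieces when (E1) holds at $0$.} Take $\delta$ so small that $G_1G_2>0$ for $x\in[0,\delta]$. Then every $x_k\le\delta$ is a node. Since $T(0)\neq0$, we have $U(0)=1$, so $0$ is a node, and $\tau(0)=1$. We apply Lemma \ref{scale} with $\mu=0$, which is allowed because $b\le\eta/8$. If $a=0$, case (i) applies.

If $a>0$, write $a=\sin^2\phi$ and $b=\sin^2\phi'$. By \eqref{space}, $\phi\ge\pi/(4M)$ and $\phi'\le\phi+(p-1)\pi/(2M)\le2p\phi$. Hence $b\le4p^2a$. For $y=a$, all factors of the second product in \eqref{lag} exceed $1$. The left side of \eqref{lag} is therefore at least
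$$\Big(1+\frac\delta\eta\Big)^{-m}\frac b{b-a}\ \ge\ \Big(1+\frac\delta\eta\Big)^{-m}\Big(1+\frac1{4p^2}\Big).$$
As $\delta\to0$, this bound tends to $1+1/(4p^2)$, while $\tau\to1$ uniformly on $[0,\delta]$. So case (ii) applies if $\delta$ is small enough.

\emph{Low pieces when (E2) holds at $0$.} The two ports play symmetric roles, so let $j=1$. Take $\delta$ so small that $G_1\le G_2$ for $x\in[0,\delta]$. By \eqref{mode}, the low pieces contribute a sum of matrices
$$\frac{w}{(1-y)s+y/s}\begin{pmatrix}t^2&t\\t&1\end{pmatrix},\qquad w>0,\quad |t|\le1,\quad 0\le y\le\delta .$$
Add $\diag(w/s,0)$ to such a matrix. The inverse of the result is
$$\frac sw\begin{pmatrix}1&-t\\-t&t^2+1-y\end{pmatrix}+\frac1{ws}\begin{pmatrix}0&0\\0&y\end{pmatrix}.$$
Both coefficient matrices are dominant, because $|t|-t^2\le\frac14\le1-y$. So the result is realizable by Lemma \ref{mesh}. By \eqref{space} and \eqref{expand}, the total of the numbers $w$ is at most
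$$\sum_{x_k\le\delta}c_kG_2(s_k)\le\Big(\frac1M+2\sqrt\delta\Big)\sup_\omega G_2(i\omega).$$
For small $\delta$ and large $M$, this is less than the residue of $F_1$ at $0$. All the added terms can thus be taken out of $F_1$, which remains a reactance function.

\emph{High pieces.} The substitution $s\mapsto1/s$ replaces $y$ by $1-y$ in \eqref{mode} and preserves realizability. So the high pieces are treated in the same two ways, using the hypothesis at $\infty$. In case (E2) this draws only on a pole of $F_j$ at $\infty$. We now fix $\delta$.

\emph{Central pieces.} For large $M$, such a piece has $a\ge\delta/2$ and $1-b\ge\delta/2$. Take $\mu=a-\eta\delta/16$. Then $b-\mu\le\eta\delta/8$ for large $M$, so $\mu$ is allowed in Lemma \ref{scale}. For every $y\in A$, the left side of \eqref{lag} is at least
$$\Big(\frac\eta2\Big)^m\Big(\frac{\eta\delta}{16(b-a)}\Big)^{n-1}\ge C_1M^{2\nu+1}$$
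with a constant $C_1>0$. By \eqref{space}, the points of $A$ are at least $C_2/M$ apart, with $C_2>0$. The function $G_1/G_2$ has at most $2\nu$ zeros and poles in $[0,1]$, and $n>2\nu$. Hence some $y\in A$ is at distance at least $C_2/(2M)$ from all of them. At this $y$ the right side of \eqref{lag} is $O(M^\nu)$. So case (ii) applies to all central pieces once $M$ is large.

We have written \eqref{expand} as a finite sum of realizable matrices, which proves the proposition.
\end{proof}

Proposition \ref{prop} does not cover an admittance that vanishes at $0$ or $\infty$. The next lemma lets us reduce to the cases it does cover.

\begin{lemma}\label{rules}
(i) If $R>0$ and $(Y,1/R)$ is linkable, then $1/Y$ is the impedance of a network with one resistor.\\
(ii) If $(1/\tilde Z_1,1/\tilde Z_2)$ is linkable and $Z_j=\tilde Z_j+F_j$ with reactance functions $F_j$, then $(1/Z_1,1/Z_2)$ is linkable.\\
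(iii) Let $Y_j=\hat Y_j+\check Y_j$, where $\Ev\hat Y_j=\chi\Ev Y_j$ for $j=1,2$ with the same even function $\chi$. If $(\hat Y_1,\hat Y_2)$ and $(\check Y_1,\check Y_2)$ are linkable pairs, then so is $(Y_1,Y_2)$.
\end{lemma}

\begin{proof}
(i) Realize a matrix $(y_{jk})=\bY[Y,1/R;T]$ and connect the resistance $R$ between $2$ and $2'$. We have $y_{22}+1/R=2/(R(1-U))$ and $T^2=UG_1/R$. The admittance at port $1$ is therefore
$$y_{11}-\frac{y_{12}^2}{y_{22}+1/R}=Y+\frac{2G_1U}{1-U}-\frac{2G_1U}{1-U}=Y .$$

(ii) Let $Y_j=1/Z_j$. The function $T'=-TZ_1Z_2$ is a factor of $(Z_1,Z_2)$, and $U'=T'/T'_*=UY_{1*}Y_{2*}/(Y_1Y_2)$. From $4T^2=U(Y_1+Y_{1*})(Y_2+Y_{2*})$ we get $\det\bY[Y_1,Y_2;T]=Y_1Y_2(1-U')/(1-U)$. Hence
$$\bY[Y_1,Y_2;T]^{-1}=\bY[Z_1,Z_2;-TZ_1Z_2]$$
whenever $U,U'\not\equiv1$. By \eqref{Ydef}, adding $F_j$ to the $j$th member of a pair adds $\diag(F_1,F_2)$ to the matrix. Thus, with $\tilde T=TZ_1Z_2/(\tilde Z_1\tilde Z_2)$,
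$$\bY[Y_1,Y_2;T]^{-1}=\bY[1/\tilde Z_1,1/\tilde Z_2;\tilde T]^{-1}+\diag(F_1,F_2).$$
The map $T\mapsto\tilde T$ is a bijection between the factors of the two pairs, and it commutes with multiplication by $u\beta^M$. All the matrices are defined for large $M$, so the claim follows.

(iii) Let $\hat T_0$ and $\check T_0$ be the factors given by Definition \ref{linkdef}. Then $\hat T_0/\chi$ and $\check T_0/(1-\chi)$ are factors of $(Y_1,Y_2)$. Their quotient $v$ satisfies $vv_*=1$, so it is a quotient of inner functions. Hence they have a common inner multiple $T_0$. For $T=T_0u\beta^M$,
$$\bY[Y_1,Y_2;T]=\bY[\hat Y_1,\hat Y_2;\chi T]+\bY[\check Y_1,\check Y_2;(1-\chi)T],$$
and both summands are realizable for large $M$.
\end{proof}

For a lossy PR function $Z$, let $Z^\circ$ be the PR function left after removing its poles at $0$ and $\infty$. Then $Z^\circ(e)=\Ev Z(e)$ for $e\in\{0,\infty\}$. Call $(1/Z_1^\circ,1/Z_2^\circ)$ the \emph{reduced pair} of $(Y_1,Y_2)$, and say that $(Y_1,Y_2)$ is \emph{level at $e$} if $\Ev Z_1(e)=\Ev Z_2(e)$.

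\begin{remark}\label{level}
(a) By Proposition \ref{prop} and Lemma \ref{rules}(ii), a pair is linkable if its reduced pair satisfies (E1) or (E2) at each of $0$ and $\infty$.

(b) If a pair is level at $e$, then its reduced pair satisfies (E1) or (E2) at $e$. Indeed, (E1) holds if the common value is positive. If it is zero, then both reduced admittances have a pole at $e$. The difference of their even parts is even and rational, so it does not change sign on the axis near $e$, and (E2) holds. In particular, a pair that is level at both $0$ and $\infty$ is linkable.

(c) If $G_1$ and $G_2$ vanish to order at least $4$ at $e$, then the pair is level at $e$. This is because $\Ev Z_j=G_j/(Y_jY_{j*})$ and $Y_j$ has at most a simple zero at $e$.
\end{remark}

We also recall the Poisson representation of a PR function $Y$ with even part $G$:
$$Y=F+\cP[G],\qquad \cP[G](s)=\frac2\pi\int_0^\infty\frac{s\,G(i\omega)}{s^2+\omega^2}\,d\omega\quad(\operatorname{Re}s>0),$$
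where $F$ is a reactance function. Conversely, let $G\not\equiv0$ be any even real rational function that is bounded and nonnegative on the imaginary axis. Then $\cP[G]$ is PR, has even part $G$, and has no poles on the extended axis.

\begin{proof}[Proof of the sufficiency of Theorem \ref{main}]
Assume \eqref{crit}, and write $Y=1/Z=F+\cP[G]$. Replacing $s$ by $1/s$ if necessary, we may assume $\sigma(Z)=\Ev Z(\infty)$.

If $\sigma(Z)=0$, then $1/Z^\circ$ has poles at $0$ and $\infty$. For small $R$, the pair $(1/Z^\circ,1/R)$ satisfies (E2) at both points. Remark \ref{level}(a) and Lemma \ref{rules}(i) then finish the proof.

Otherwise, scale $Z$ so that $\Ev Z(\infty)=1$. Then $\Ev Z(0)\le1$, and $G(0)\le1$ by \eqref{crit}. It suffices to show that $(Y,1)$ is linkable. This pair is level at $\infty$, so we are done if $\Ev Z(0)=1$. That equality is forced when $0<Z(0)<\infty$. Two cases remain.

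In both cases we choose an even rational $\chi\not\equiv0,1$ with $0\le\chi\le1$ on the axis, and a reactance function $\hat F$ such that $F-\hat F$ is also a reactance function. We put
$$\hat Y_1=\hat F+\cP[\chi G],\qquad \hat Y_2=\cP[\chi],\qquad \check Y_1=Y-\hat Y_1,\qquad \check Y_2=1-\hat Y_2 .$$
These are lossy PR functions. By Lemma \ref{rules}(iii), it is enough to make $(\hat Y_1,\hat Y_2)$ and $(\check Y_1,\check Y_2)$ linkable.

\medskip
\textbf{Case 1:} $Z$ has a pole at $0$ and $\Ev Z(0)<1$. By Lemma \ref{rules}(ii), we may first remove the pole of $Z$ at $\infty$, if there is one. Then $Y(\infty)=1$ and $Y(0)=0$, so $F$ vanishes at both points. Write $G(i\omega)=\gamma_1\omega^2+\gamma_2\omega^4+\cdots$ near $0$, and take
$$\chi(s)=\frac1{1+(s/\kappa)^8},\qquad\kappa>0 .$$
The pair $(\check Y_1,\check Y_2)$ is level at $0$ by Remark \ref{level}(c), and both its members equal $1$ at $\infty$. So it is linkable. The pair $(\hat Y_1,\hat Y_2)$ is level at $\infty$ by Remark \ref{level}(c). It remains to treat this pair at $0$.

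Suppose $\gamma_1>0$. Since $\Ev Z(0)=\gamma_1/Y'(0)^2<1$, we have $\sqrt{\gamma_1}<Y'(0)$. Take $\hat F=\frac\kappa{1+\kappa}F$. Then
$$\hat Y_1'(0)=\frac\kappa{1+\kappa}F'(0)+\frac2\pi\int_0^\infty\frac{(\chi G)(i\omega)}{\omega^2}\,d\omega$$
runs continuously from $0$ to $Y'(0)$ as $\kappa$ runs from $0$ to $\infty$. Choose $\kappa$ so that it equals $\sqrt{\gamma_1}$. Then $\Ev(1/\hat Y_1)(0)=1=1/\hat Y_2(0)$, so the pair is level at $0$.

Suppose $\gamma_1=0$. Take $\hat F=0$, and let
$$q_k=\frac2\pi\int_0^\infty(\chi G)(i\omega)\,\omega^{-2k}\,d\omega,\qquad k=0,1,2 .$$
Then $\hat Y_1=q_1s-q_2s^3+O(s^4)$ at $0$, and $\hat Y_1\sim q_0/s$ at $\infty$. Therefore the function $W=(1/\hat Y_1)^\circ=1/\hat Y_1-1/(q_1s)-s/q_0$ satisfies
$$W(0)=0,\qquad W'(0)=\frac{q_2}{q_1^2}-\frac1{q_0}>0,\qquad \Ev W(i\omega)=\frac{\gamma_2\,\omega^2}{q_1^2}+O(\omega^4).$$
So $1/W$ has a pole at $0$, and
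$$\Ev(1/W)(0)=\gamma_2\Big(\frac{q_2}{q_1}-\frac{q_1}{q_0}\Big)^{-2}.$$
This is zero if $\gamma_2=0$. If $\gamma_2>0$, note that $G(i\omega)/\omega^4$ is bounded. Dominated convergence gives, as $\kappa\to0$,
$$q_k\sim\gamma_2\,\bar q_k\,\kappa^{5-2k},\qquad \bar q_k=\frac2\pi\int_0^\infty\frac{t^{4-2k}}{1+t^8}\,dt .$$
By the Cauchy--Schwarz inequality, $\bar q_0\bar q_2>\bar q_1^{\,2}$. Hence $\Ev(1/W)(0)=O(\kappa^4)$. For small $\kappa$ it is less than $1=\hat Y_2(0)$, so the reduced pair satisfies (E2) at $0$.

In both situations, $(\hat Y_1,\hat Y_2)$ is linkable by Remark \ref{level}.

\medskip
\textbf{Case 2:} $Z(0)=0$. Let $\gamma>0$ be the residue of $Y$ at $0$. If $Z$ has no pole at $\infty$, then $(Y,1)$ satisfies (E1) at $\infty$. It satisfies (E1) or (E2) at $0$ according as $G(0)=1$ or $G(0)<1$, so Proposition \ref{prop} applies directly.

Otherwise $Y\sim\Gamma/s$ at $\infty$ for some $\Gamma>0$. Since $\Ev Z(\infty)=1$, we have $G(i\omega)\sim\Gamma^2/\omega^2$. Let
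$$\psi(s)=\frac{s^8}{1+s^8},\qquad \Gamma_\psi=\frac2\pi\int_0^\infty(\psi G)(i\omega)\,d\omega .$$
The Poisson representation gives $\Gamma\ge\gamma+\frac2\pi\int_0^\infty G(i\omega)\,d\omega>\gamma+\Gamma_\psi$. Thus $\alpha=\gamma/(\Gamma-\Gamma_\psi)$ lies in $(0,1)$. For $\theta\in(0,1]$, take
$$\chi=\theta\alpha\psi,\qquad \hat F=\theta\gamma/s .$$
At $\infty$ we then have $\hat Y_1\sim\theta\alpha\Gamma/s$ and $\check Y_1\sim(1-\theta\alpha)\Gamma/s$. Consequently,
$$\Ev(1/\hat Y_1)(\infty)=\frac1{\theta\alpha}=\frac1{\hat Y_2(\infty)},\qquad
\Ev(1/\check Y_1)(\infty)=\frac1{1-\theta\alpha}=\frac1{\check Y_2(\infty)},$$
so both pairs are level at $\infty$. The pair $(\hat Y_1,\hat Y_2)$ is also level at $0$ by Remark \ref{level}(c), hence linkable.

Finally, consider $(\check Y_1,\check Y_2)$ at $0$, where $\check Y_2(0)=1$. If $G(0)=1$, take $\theta=1$. Then $\check Y_1(0)=1$, and the pair is level at $0$. If $G(0)<1$, take $\theta<1$ and put $W=(1/\check Y_1)^\circ=1/\check Y_1-s/((1-\theta\alpha)\Gamma)$. Since $\check Y_1\sim(1-\theta)\gamma/s$ at $0$, the function $1/W$ has a pole at $0$, and
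$$\Ev(1/W)(0)=G(0)\Big(1-\frac{(1-\theta)\gamma}{(1-\theta\alpha)\Gamma}\Big)^{-2}.$$
This is less than $1$ for $\theta$ close to $1$, so the reduced pair satisfies (E2) at $0$. In both situations, $(\check Y_1,\check Y_2)$ is linkable by Remark \ref{level}. This proves that \eqref{crit} is sufficient.

\medskip
It remains to realize an arbitrary lossy PR function $Z$ with at most two resistors. With $\chi=1/(1+s^4)$, write
$$1/Z=F+Y_{\rm lo}+Y_{\rm hi},\qquad Y_{\rm lo}=\cP[\chi G],\qquad Y_{\rm hi}=\cP[(1-\chi)G].$$
As in Remark \ref{level}(c), the even parts of $Y_{\rm lo}$ and $1/Y_{\rm lo}$ vanish at $\infty$. Hence
$$\sigma(Y_{\rm lo})\,\sigma(1/Y_{\rm lo})=Y_{\rm lo}(0)\,\Ev(1/Y_{\rm lo})(0),$$
which is $1$ if $Y_{\rm lo}(0)>0$ and $0$ otherwise. So $1/Y_{\rm lo}$ satisfies \eqref{crit}. The same holds for $1/Y_{\rm hi}$, with $0$ and $\infty$ exchanged. Connecting their one-resistor realizations in parallel with a Foster network for $F$ realizes $Z$ with two resistors.
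\end{proof}

\section{Concluding remarks}\label{con}

Excluding transformers from Darlington's theorem costs at most one more resistor, and inequality \eqref{crit} decides when that resistor is needed. The networks built here use lattices, so in general they are not series-parallel, and the resistor need not share a terminal with the port. Our argument does not determine the least number of resistors under either of these restrictions. Example \ref{ex} raises a further question: how many inductors and capacitors does a realization with the least number of resistors need, in terms of the degree and the location of the poles and zeros?

\appendix

\section{Proof of Example \ref{ex}}\label{appa}

Since $Z_\varepsilon(0)=5\neq3=Z_\varepsilon(\infty)$, the least number of resistors is two.

The effective resistance of a fixed graph is a continuous function of the edge resistances in $[0,\infty]$, where $0$ means contraction and $\infty$ means deletion. Indeed, using the limiting flow in Thomson's principle gives upper semicontinuity, and using the limiting potential in Dirichlet's principle gives lower semicontinuity. As $s\to0$ or $s\to\infty$, each inductor and capacitor is contracted or deleted. So for a network with two resistors $R_1\le R_2$, the values of the impedance at $0$ and $\infty$ belong to
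$$\Sigma(R_1,R_2)=\{0,\ \infty,\ R_\parallel,\ R_1,\ R_2,\ R_1+R_2\},\qquad R_\parallel=(R_1^{-1}+R_2^{-1})^{-1}.$$

Suppose that $Z_\varepsilon$ has two-resistor realizations of bounded size along a sequence $\varepsilon\to0$. Passing to a subsequence, we may assume that the graph and the types of its edges are fixed, and that all element values converge in $[0,\infty]$. Let $R_1\le R_2$ be the limiting resistances. Then $3,5\in\Sigma(R_1,R_2)$ by continuity. The limiting network has impedance $\lim_{\varepsilon\to0}Z_\varepsilon(s)=4$ for every $s>0$, so also $4\in\Sigma(R_1,R_2)$.

Any three of the four quantities $R_\parallel$, $R_1$, $R_2$, $R_1+R_2$ include either both $R_1$ and $R_1+R_2$, or both $R_\parallel$ and $R_2$. But $R_1+R_2\ge2R_1$ and $R_2\ge2R_\parallel$, whereas $5<2\cdot3$. This is a contradiction. \qed

\section{Proofs of Lemmas \ref{mesh}--\ref{scale}}\label{appb}

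\begin{proof}[Proof of Lemma \ref{mesh}]
By dominance,
$$s\bL+\frac{\bS}s=\sum_{j=1}^{n-1}\Big(a_j(e_j+e_{j+1})(e_j+e_{j+1})^\tr+b_j(e_j-e_{j+1})(e_j-e_{j+1})^\tr\Big)+\sum_{j=1}^nc_je_je_j^\tr,$$
where each of $a_j,b_j,c_j$ is a nonnegative combination of $s$ and $1/s$. Cascade $n-1$ symmetric lattices, the $j$th having straight arms of impedance $2a_j$ and crossed arms of impedance $2b_j$. Insert the impedance $c_j/2$ in each of the two wires entering the $j$th lattice, and $c_n/2$ in each of the two wires leaving the last one. A zero impedance means that its two ends are identified.

Let the current $J_j$ flow forward in the upper wire of the $j$th pair and backward in the lower wire, and give corresponding upper and lower nodes opposite potentials. The straight arms of the $j$th lattice then carry $(J_j+J_{j+1})/2$, and its crossed arms carry $(J_j-J_{j+1})/2$. Its input and output voltages are, respectively,
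$$b_j(J_j-J_{j+1})+a_j(J_j+J_{j+1})\quad\text{and}\quad b_j(J_j-J_{j+1})-a_j(J_j+J_{j+1}).$$
Kirchhoff's laws reduce to $(s\bL+\bS/s)J=V_1e_1-V_2e_n$, with $I_1=J_1$ and $I_2=-J_n$. These equations have a solution for every $(V_1,V_2)$, so no two terminals have been identified. Exchanging $2$ and $2'$ gives the required matrix.
\end{proof}

\begin{proof}[Proof of Lemma \ref{chain}]
We first prove a scalar statement by induction on $n=|A|\ge1$. Let $h=\sum_{y\in A}w_y/(y-x)$ with all $w_y>0$. Let $l_1,\dots,l_{n-1}$ be real polynomials of degree at most one with no zeros in $[\min A,\max A]$. We claim that there is a symmetric tridiagonal pencil $\bP$ with $P_{j,j+1}=-l_j$ such that:
\begin{itemize}
\item $(\bP^{-1})_{11}=h$;
\item $\det\bP$ is a nonzero constant multiple of $\prod_{y\in A}(y-x)$;
\item $\bP(x)$ is positive definite for $x<\min A$ and negative definite for $x>\max A$.
\end{itemize}

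For $n=1$, take $\bP=1/h$. Let $n>1$. Since $h'>0$ on $\mathbb R\setminus A$, the function $h$ has $n-1$ simple zeros, and they strictly interlace $A$. Denote their set by $\tilde A$, and put
$$\tilde h(x)=\sum_{y\in\tilde A}\frac1{h'(y)\,l_1(y)^2}\cdot\frac1{y-x},\qquad q=\frac1h+l_1^2\,\tilde h .$$
The poles in $q$ cancel and $q=O(x)$ at infinity, so $q$ is a polynomial of degree at most one. Apply the induction hypothesis to $\tilde h$ and $l_2,\dots,l_{n-1}$ to get $\tilde{\bP}$, and set
$$\bP=\begin{pmatrix}q&-l_1e_1^\tr\\-l_1e_1&\tilde{\bP}\end{pmatrix}.$$
The Schur complement of $\tilde{\bP}$ is $q-l_1^2\tilde h=1/h$. Hence $(\bP^{-1})_{11}=h$ and $\det\bP=\det\tilde{\bP}/h$. The definiteness follows because $h>0$ to the left of $A$ and $h<0$ to its right. This proves the claim.

Now apply the claim to the $(1,1)$ entry of $\bH[g]$, and write $\bP=\bK-x\bB$. Subtracting a negative definite value of $\bP$ from a positive definite one shows that $\bB$ is positive definite. By the cofactor formula, $(\bP^{-1})_{1n}=l_1\cdots l_{n-1}/\det\bP$, which is a nonzero constant multiple of $g$. Multiplying the last row and column of $\bP$ by a constant makes it equal to $g$ and leaves $(\bP^{-1})_{11}$ unchanged.

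Finally, $\bP^{-1}=\sum_{y\in A}v_yv_y^\tr/(y-x)$, where the $v_y$ are $\bB$-orthonormal eigenvectors. So the residues of both $\bE^\tr\bP^{-1}\bE$ and $\bH[g]$ are symmetric of rank one. They have the same first row, with nonzero first entry, and therefore they coincide.
\end{proof}

\begin{proof}[Proof of Lemma \ref{scale}]
Take $\bP$ from Lemma \ref{chain}. Since $a-\mu\le\eta/4$, we have $|l_j(\mu)|\ge\eta/2$. Also $|l_j(0)|\le2$ and $|l_j(1)|\le2$. Hence
\begin{equation}\label{off}
\max\{|P_{j,j+1}(0)|,\ |P_{j,j+1}(1)|\}\le\frac4\eta\,|P_{j,j+1}(\mu)|,\qquad P_{j,j+1}(\mu)\ne0 .
\end{equation}
Conjugate $\bP$ by a diagonal matrix of signs so that all $P_{j,j+1}(\mu)$ are negative. This changes at most the sign of the off-diagonal entries of $\bE^\tr\bP^{-1}\bE$, which does not affect realizability. We look for a vector $d$ such that, entrywise,
\begin{equation}\label{d}
d>0,\qquad d_1=d_n=1,\qquad \bP(\mu)\,d\ge0 .
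\end{equation}

In case (i), $\mu=0$ and $\bP(0)$ is positive semidefinite and singular. By the Perron--Frobenius theorem, its kernel is spanned by a positive vector $d$. The residue of $\bP^{-1}$ at $0$ is a multiple of $dd^\tr$, so $d_1/d_n=\tau(0)=1$. Normalizing $d$ gives \eqref{d}.

In case (ii), $\bP(\mu)$ is positive definite and irreducible, with nonpositive off-diagonal entries. So all entries of its inverse are positive. The left side of \eqref{lag} equals $|\rho_y|/((y-\mu)|g(\mu)|)$. Hence \eqref{lag} implies that both diagonal entries of the positive definite matrix $\boldsymbol Q=\bE^\tr\bP(\mu)^{-1}\bE$ are at least its off-diagonal entry $|g(\mu)|$. It follows that $\xi=\boldsymbol Q^{-1}(1,1)^\tr$ is nonnegative and nonzero. The vector $d=\bP(\mu)^{-1}\bE\xi$ satisfies \eqref{d}.

Replace $\bP$ by $\diag(d)\,\bP\,\diag(d)$. This preserves $\bE^\tr\bP^{-1}\bE$ and \eqref{off}, and it makes $\bP(\mu)$ dominant. The diagonal entries are $P_{jj}(x)=B_{jj}(\lambda_j-x)$, where the Rayleigh quotient $\lambda_j=K_{jj}/B_{jj}$ lies in $[a,b]$. By the hypotheses on $\mu$,
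$$-P_{jj}(1)\ge B_{jj}(1-b)\ge\frac4\eta B_{jj}(b-\mu)\ge\frac4\eta P_{jj}(\mu).$$
If $\mu\ne0$, then likewise $P_{jj}(0)\ge B_{jj}\,a\ge\frac4\eta P_{jj}(\mu)$. Together with \eqref{off}, this shows that $\bL=-\bP(1)$ and $\bS=\bP(0)$ are dominant. (For $\mu=0$, the dominance of $\bS$ is already known.) Finally,
$$\frac{1-s^2}{s}\,\bP(x)=s(\bB-\bK)+\frac{\bK}s=s\bL+\frac{\bS}s .$$
This matrix is positive definite for $s>0$, because $\bL$ and $\bS$ are positive semidefinite and $\bL+\bS=\bB$. Lemma \ref{mesh} completes the proof.
\end{proof}

\end{document}
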